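\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ue}{U_{\mathrm{eff}}}
\newcommand{\Uc}{U_{\mathrm{c}}}
\newcommand{\Hp}{H_{\mathrm{p}}}
\newcommand{\Op}{\Omega_{\mathrm{p}}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}

\title{The exact range of ground state uniqueness in the\\ half-filled Holstein--Hubbard model}
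\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the couplings for which the half-filled Holstein--Hubbard model has a unique ground state on every connected bipartite graph. Let $U_0$ be the on-site repulsion and $\Uc=2g_0^2/\omega_0>0$ the attraction mediated by the phonons. Uniqueness in the sector $S^{(z)}=0$ was known for $U_0\le0$ and for $U_0>\Uc$. We prove it at the critical value $U_0=\Uc$, and we disprove it for every $U_0\in(0,\Uc)$ by examples whose degeneracy is exponential in the number of sites. The positive result holds in every spin sector of the extended model, provided that the effective Coulomb interaction is positive semi-definite and the bare one is positive definite.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Background}

Lieb \cite{Lieb} proved by spin-reflection positivity that the half-filled repulsive Hubbard model on a connected bipartite graph has a single ground multiplet. Its spin is half the difference of the sizes of the two sublattices. Freericks and Lieb \cite{FL} extended the method to electrons coupled to phonons. They showed that the Holstein model, with or without an attractive Hubbard term, has a unique ground state, which is a singlet.

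When both repulsion and phonons are present, the two interactions compete. The phonons reduce the Coulomb matrix $U$ to an effective matrix $\Ue$. Miyao \cite{M1} proved that the ground state in each sector of $S^{(z)}$ is unique if $\Ue$ is positive definite. Under the same hypothesis he later showed that Lieb's formula for the spin remains true \cite{M2}; see also \cite{M3,M4}. For the on-site model the hypothesis reads $U_0>\Uc=2g_0^2/\omega_0$. Miyao and Tominaga \cite{MT} reached positive semi-definite $\Ue$ for the Kondo lattice model with phonons. Their proof uses the exchange coupling to the localized spins, which the Holstein--Hubbard model does not have. At strong coupling, charge order is known in the presence of a large nearest-neighbor repulsion \cite{M5}. To our knowledge, the question of uniqueness on general bipartite graphs has remained open in the whole interval $0<U_0\le\Uc$.

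We answer it here. Our first result is that uniqueness and Lieb's formula hold up to and including the critical coupling, where $\Ue$ vanishes identically. The proof combines the kernel arguments of \cite{Lieb} and \cite[Section III]{FL}, and applies them after the transformations used in \cite{M1}. The new observation is that the phonon-dependent phases of the transformed hopping supply the irreducibility that $\Ue$ no longer provides.

Our second and principal result is that uniqueness fails at \emph{every} remaining coupling. In particular, no repulsion $U_0>0$, however small compared with $\Uc$, can be admitted in the uniqueness theorem of Freericks and Lieb. The examples use a known property of Aharonov--Bohm cages: interference confines single electrons, while the interaction lets pairs move \cite{VDMB,KDD}. We arrange that a pair can move only in a fast third-order process. The pair is then bound by $U_0-\Uc<0$, but the sign of its hopping is decided by the bare $U_0^3>0$, and the motion is frustrated.

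\subsection{The extended Holstein--Hubbard model}

Let $G=(\Lambda,E)$ be a finite graph without loops. We assume the following throughout.
\begin{itemize}
\item[\bf (G)] $G$ is connected and bipartite, with sublattices $\Lambda_e$ and $\Lambda_o$.
\item[\bf (I)] $\{t_{xy}\}$ is Hermitian, and $t_{xy}\ne0$ exactly when $\{x,y\}\in E$. The matrix $U=\{U_{xy}\}$ is real symmetric. For $k=1,\dots,\nu$, the $g_{xk}$ are real and $\omega_k>0$.
\end{itemize}
Let $c_{x\sigma}$ and $b_k$ be the annihilation operators of electrons and phonons. Put $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $\rho_x=n_{x\up}+n_{x\dn}-1$. The Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{x,y,\sigma}t_{xy}c_{x\sigma}^*c_{y\sigma}+\frac12\sum_{x,y}U_{xy}\rho_x\rho_y+\sum_{x,k}g_{xk}\rho_x(b_k+b_k^*)+\Hp,
\qquad \Hp=\sum_k\omega_kb_k^*b_k .
\end{equation}
We consider it on the space of $|\Lambda|$ electrons and arbitrarily many phonons. It is self-adjoint on the domain of $\Hp$, is bounded below, and has compact resolvent. The phonon vacuum is denoted by $\Op$.

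Set $S_{x+}=S_{x-}^*=c_{x\up}^*c_{x\dn}$, $S_\pm=\sum_xS_{x\pm}$ and $S^{(z)}=\frac12\sum_x(n_{x\up}-n_{x\dn})$. Let $S_{\rm tot}^2$ be the corresponding Casimir operator, with eigenvalues $S(S+1)$. For $M\in\{-|\Lambda|/2,-|\Lambda|/2+1,\dots,|\Lambda|/2\}$, let $H_M$ be the restriction of $H$ to the subspace $\mathfrak H_M$ where $S^{(z)}=M$, and let $E_M$ be its lowest eigenvalue. Finally, put
\[
\gamma_x=\begin{cases}1&x\in\Lambda_e,\\-1&x\in\Lambda_o,\end{cases}
\qquad S_0=\tfrac12\big||\Lambda_e|-|\Lambda_o|\big|,\qquad
V_{xy}=\sum_k\frac{2g_{xk}g_{yk}}{\omega_k},\qquad \Ue=U-V .
\]

\begin{rem}\label{relation}
In \cite{M1,M2} the phonons are coupled to $\rho_x+1$ instead of $\rho_x$. Call that Hamiltonian $H'$. The unitary shift $b_k\mapsto b_k-\omega_k^{-1}\sum_xg_{xk}$ turns $H'$ into $H-\sum_x\mu_x\rho_x$ plus a constant, where $\mu_x=\sum_yV_{xy}$. Since $\sum_x\rho_x=0$, the operators $H'$ and $H$ are equivalent up to a constant whenever $\mu_x$ is independent of $x$. This follows from the assumptions of \cite{M1,M2}, where all $\omega_k$ are equal and $g$ is symmetric with constant row sums. So our results cover the model of those papers. $\diamondsuit$
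\end{rem}

\subsection{Ground state properties}

Let $Z=\{\xi\in\R^\Lambda:\sum_x\xi_x=0\}$. We introduce two conditions.
\begin{itemize}
\item[\bf (C. 1)] $\la\xi,\Ue\xi\ra\ge0$ for all $\xi\in Z$.
\item[\bf (C. 2)] $\la\xi,U\xi\ra>0$ for all $\xi\in Z\setminus\{0\}$.
\end{itemize}
Since $V$ is positive semi-definite, both hold if $\Ue$ is positive definite. By a \emph{spin configuration} we mean an occupation-number basis vector with one electron on each site.

\begin{Thm}\label{main}
Assume {\bf (C. 1)} and {\bf (C. 2)}. For each $M$, the operator $H_M$ has a unique ground state $\varphi_M$. Moreover:
\begin{itemize}
\item[\rm(i)] $\varphi_M$ has total spin $\max\{|M|,S_0\}$.
\item[\rm(ii)] $E_M=E_{S_0}$ for $|M|\le S_0$, and $E_M<E_{M+1}$ for $S_0\le M<|\Lambda|/2$. Hence the ground states of $H$ form one multiplet, of spin $S_0$.
\item[\rm(iii)] If $|M|<|\Lambda|/2$, then $\gamma_x\gamma_y\la\varphi_M,S_{x+}S_{y-}\varphi_M\ra>0$ for all $x,y\in\Lambda$.
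\item[\rm(iv)] $\la\eta\otimes\Op,\varphi_M\ra\ne0$ for every spin configuration $\eta$ with $S^{(z)}=M$.
\end{itemize}
\end{Thm}

\begin{rem}
The theorem allows $\Ue=0$, odd $|\Lambda|$, complex hopping and any phonon dispersion. Part (iv) implies the pseudospin statement of \cite{M1}, because spin configurations have pseudospin zero. Condition {\bf (C. 2)} cannot be dropped: free electrons with uniform hopping on a cycle of length four have a degenerate ground state. For $H'$, the constancy of $\mu_x$ cannot be dropped either; see Remark \ref{mu}. $\diamondsuit$
\end{rem}

\begin{example}\label{onsite}
The \emph{on-site model} has one phonon mode per site, with $U_{xy}=U_0\delta_{xy}$, $g_{xy}=g_0\delta_{xy}$, $g_0\neq0$, and $\omega_x=\omega_0$. Put $\Uc=2g_0^2/\omega_0$. Theorem \ref{main} applies whenever $U_0\ge\Uc$. $\diamondsuit$
\end{example}

\subsection{Degenerate ground states beyond the critical coupling}

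The remaining results concern the on-site model with real hopping and even $|\Lambda|$. Let $C_m=\frac1{m+1}\binom{2m}{m}$ be the $m$-th Catalan number.

\begin{Thm}\label{sharp}
Let $g_0\ne0$, $\omega_0>0$ and $0<U_0<\Uc$ be arbitrary. Let $m\ge2$ and $n=2m$.
\begin{itemize}
\item[\rm(i)] Let $G$ be the complete bipartite graph with $\Lambda_e=\{1,\dots,n\}\times\{+,-\}$ and $\Lambda_o=\{1,\dots,n\}$, and let
\begin{equation}\label{hop}
t_{(i,\pm),y}=\frac t{\sqrt2}\Big(\frac2n-\delta_{iy}\Big).
\end{equation}
For all sufficiently large $t$, the lowest eigenvalue of $H_0$ has multiplicity exactly $C_m$, and all ground states are singlets.
\item[\rm(ii)] The same conclusion holds on a connected bipartite graph with $10m$ vertices, for suitable hopping with $t_{xy}>0$ on every edge.
\end{itemize}
\end{Thm}

For $m=2$, the graph in (i) has $12$ sites, all $|t_{xy}|$ on its edges are equal, and the ground state is doubly degenerate. Together with \cite{FL}, the two theorems give the following classification.

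\begin{coro}\label{class}
Fix $g_0\ne0$, $\omega_0>0$ and $U_0\in\R$. Consider all connected bipartite graphs with an even number of vertices, and all real hopping matrices satisfying {\bf (I)}.
\begin{itemize}
\item[\rm(i)] The ground state of $H_0$ is always unique if and only if $U_0\le0$ or $U_0\ge\Uc$.
\item[\rm(ii)] The ground states of $H$ always have total spin $S_0$ if and only if $U_0\ge\Uc$.
\end{itemize}
\end{coro}

Degeneracies also occur on standard lattices, for any strength of the hopping.

\begin{Thm}\label{cross}
Fix $G$, a real hopping matrix, $g_0\ne0$ and $\omega_0>0$, with $|\Lambda|$ even. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $|\Lambda_e|\ne|\Lambda_o|$;
\item[\rm(b)] $|\Lambda_e|=|\Lambda_o|$, and some odd permutation $\pi$ of $\Lambda$ satisfies $\pi\Lambda_e=\Lambda_e$ and $t_{\pi x,\pi y}=t_{xy}$ for all $x,y$.
\end{itemize}
Then the ground state of $H_0$ is degenerate for some $U_0\in(0,\Uc)$.
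\end{Thm}

\begin{example}
With uniform hopping, (a) covers the Lieb lattice. Case (b) covers the $L\times L$ square lattice with $L\equiv2\pmod4$ and free or periodic boundary conditions. Indeed, the diagonal reflection is a product of $L(L-1)/2$ transpositions. The corresponding quantum number of the pure Hubbard model was discussed in \cite{MD}. $\diamondsuit$
\end{example}

\begin{rem}
Theorem \ref{sharp} chooses the hopping after the couplings. We do not decide whether every $U_0\in(0,\Uc)$ admits a counterexample with uniform positive hopping, nor do we locate the degeneracies on a given lattice. $\diamondsuit$
\end{rem}

\subsection{Organization}

Section \ref{S2} contains a Perron--Frobenius theorem for matrix-valued Schr\"odinger operators. In Section \ref{S3} we bring $H_M$ into that form. Theorem \ref{main} is proved in Section \ref{S4}, and Theorem \ref{sharp} in Section \ref{S5}. Section \ref{S6} contains the proofs of Corollary \ref{class} and Theorem \ref{cross}. Appendix \ref{App} records a lemma on the limit of large hopping.

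\section{Preliminaries}\label{S2}

\subsection{Matrix-valued Schr\"odinger operators}

Let $\h$ be a finite-dimensional Hilbert space. We work in $L^2(\R^\nu;\mathcal B(\h))$, with inner product $\int\Tr[\Phi(q)^*\Psi(q)]\,dq$. Let $\mathfrak C$ be the closed cone of functions with $\Psi(q)\ge0$ almost everywhere. Inner products of elements of $\mathfrak C$ are nonnegative.

Let $F_1,\dots,F_r$ be self-adjoint operators on $\h$. Let $T(q)$ be self-adjoint and smooth in $q$, with $\|T(q)\|\le C(1+|q|)$. Define
\begin{equation}\label{K}
\mathbb H\Psi=\Hp\Psi+T\Psi+\Psi T+\frac12\sum_l[F_l,[F_l,\Psi]],\qquad
\Hp=\sum_k\frac{\omega_k}2(-\partial_k^2+q_k^2-1).
\end{equation}
This operator is self-adjoint, is bounded below, has compact resolvent, and commutes with $\Psi\mapsto\Psi^*$.

\begin{Thm}\label{PF}
Suppose that for every open ball $\mathcal O\subset\R^\nu$, the only subspaces of $\h$ invariant under all $F_l$ and all $T(q)$, $q\in\mathcal O$, are $\{0\}$ and $\h$. Then the ground state $\Psi$ of $\mathbb H$ is unique, and it can be chosen so that $\Psi(q)$ is positive definite for almost every $q$.
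\end{Thm}

We prepare two lemmas. In the second, the treatment of the Laplacian is that of \cite[Section III]{FL}, and the treatment of the $F_l$ is that of \cite{Lieb}.

\begin{lemm}\label{semi}
Let $\beta>0$ and $h=\Hp+2\|T(q)\|$. Then $\ex^{-\beta\mathbb H}\mathfrak C\subseteq\mathfrak C$. Moreover, $\ex^{-\beta\mathbb H}(f\one)-(\ex^{-\beta h}f)\one\in\mathfrak C$ for every nonnegative $f\in L^2(\R^\nu)$.
\end{lemm}

\begin{proof}
Write $\Hp=D+v(q)$ with $D=-\frac12\sum_k\omega_k\partial_k^2$. Then $\mathbb H=D+\mathcal V(q)$, where $\mathcal V(q)$ acts on $\mathcal B(\h)$ and is bounded below uniformly in $q$.

For $s>0$, the map $A\mapsto \ex^{-sT(q)}A\ex^{-sT(q)}$ preserves positivity and sends $\one$ to an operator $\ge\ex^{-2s\|T(q)\|}\one$. The map $\exp\{-\frac s2[F_l,[F_l,\cdot\,]]\}$ is the average of $A\mapsto\ex^{\im\tau F_l}A\ex^{-\im\tau F_l}$ over a centered Gaussian $\tau$ of variance $s$. So it preserves positivity and fixes $\one$. By the Lie product formula, $\ex^{-s\mathcal V(q)}$ preserves positivity and
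\[
\ex^{-s\mathcal V(q)}\one\ge\ex^{-s(v(q)+2\|T(q)\|)}\one .
\]
The operator $\ex^{-sD}$ is convolution with a positive function. Both assertions now follow from the Trotter--Kato formula, applied to $\mathbb H$ and to $h$.
\end{proof}

\begin{lemm}\label{rank}
Under the hypothesis of Theorem \ref{PF}, every nonzero eigenfunction $\Psi\in\mathfrak C$ of $\mathbb H$ is smooth and is positive definite on some open ball.
\end{lemm}

\begin{proof}
Smoothness follows from elliptic regularity. Near a point where the rank of $\Psi(q)$ is maximal, the rank is constant. Hence the orthogonal projection $\Pi(q)$ onto $\ker\Psi(q)$ is smooth on some ball $\mathcal O$. Differentiating $\Psi\Pi=0=\Pi\Psi$ gives
\[
\Pi(\partial_k^2\Psi)\Pi=-2\Pi(\partial_k\Psi)(\partial_k\Pi)=2(\partial_k\Pi)\Psi(\partial_k\Pi).
\]
Multiplying the eigenvalue equation by $\Pi$ on both sides, we obtain
\[
\sum_k\omega_k(\partial_k\Pi)\Psi(\partial_k\Pi)+\sum_l\Pi F_l\Psi F_l\Pi=0 .
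\]
Every summand is positive semi-definite. Therefore $\Psi\,\partial_k\Pi=0$ and $\Psi F_l\Pi=0$.

The first identity says that $(1-\Pi)\partial_k\Pi=0$. Together with its adjoint and with $\Pi(\partial_k\Pi)\Pi=0$, it gives $\partial_k\Pi=0$. Thus $\ker\Psi(q)$ is a fixed subspace $\mathcal N$ on $\mathcal O$. The second identity says that $\mathcal N$ is invariant under each $F_l$.

Now multiply the eigenvalue equation by the constant $\Pi$ on the right. All terms vanish except $\Psi T\Pi$, so this one vanishes too. Hence $\mathcal N$ is invariant under $T(q)$ for $q\in\mathcal O$. Since the maximal rank is positive, $\mathcal N\neq\h$. So $\mathcal N=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PF}]
Let $\lambda$ be the lowest eigenvalue, and let $\Psi\in\mathfrak C\setminus\{0\}$ be a ground state. By Lemma \ref{rank}, $\Psi\ge f\one$ for some nonzero continuous $f\ge0$ of compact support. Lemma \ref{semi} gives $\Psi=\ex^{\lambda}\ex^{-\mathbb H}\Psi\ge\ex^\lambda(\ex^{-h}f)\one$. The function $\ex^{-h}f$ is positive almost everywhere by the Feynman--Kac formula. Hence $\Psi$ is positive definite almost everywhere.

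The ground space is spanned by self-adjoint functions. Let $\Psi=\Psi_+-\Psi_-$ be one of them, split pointwise into its positive and negative parts, and put $|\Psi|=\Psi_++\Psi_-$. This function has the same norm as $\Psi$, and
\[
\la|\Psi|,\ex^{-\mathbb H}|\Psi|\ra-\la\Psi,\ex^{-\mathbb H}\Psi\ra=4\la\Psi_+,\ex^{-\mathbb H}\Psi_-\ra\ge0 .
\]
So $|\Psi|$, and with it $\Psi_\pm$, lie in the ground space. Since $\Psi_+\Psi_-=0$, the first paragraph shows that one of $\Psi_\pm$ vanishes. Thus every self-adjoint ground state is, up to sign, positive definite almost everywhere. Two such functions cannot be orthogonal.
\end{proof}

\subsection{Spinless fermions}

Let $\F_N=\wedge^N\ell^2(\Lambda)$, with spinless annihilation operators $c_x$ and $\mathsf n_x=c_x^*c_x$. Fix an order on $\Lambda$. For $X=\{x_1<\dots<x_N\}$ put $e_X=c_{x_1}^*\cdots c_{x_N}^*\Omega$, where $\Omega$ is the Fock vacuum. In this basis the operators $c_x^*c_y$ are real matrices.

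\begin{lemm}\label{irr}
A subspace of $\F_N$ that is invariant under $c_x^*c_y$ and $c_y^*c_x$ for all $\{x,y\}\in E$ is $\{0\}$ or $\F_N$.
\end{lemm}

\begin{proof}
Taking commutators along paths, we see that the subspace is invariant under $c_x^*c_y$ for all $x\ne y$. It is then invariant under $[c_x^*c_y,c_y^*c_x]=\mathsf n_x-\mathsf n_y$. These diagonal operators separate the vectors $e_X$, so the subspace is spanned by some of the $e_X$. Products of the $c_x^*c_y$ carry any $e_X$ to any other, up to sign.
\end{proof}

\section{An expression of the Hamiltonian $H_M$}\label{S3}

We use the same two transformations as \cite{M1}.

\subsection{The Lang--Firsov transformation}

Represent the phonons on $L^2(\R^\nu)$ by $b_k=-\im(q_k+\partial_k)/\sqrt2$. Then $b_k+b_k^*=-\im\sqrt2\,\partial_k$, the operator $\Hp$ is as in \eqref{K}, and $\Op$ is a positive Gaussian. Following \cite{LF}, put
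\[
\theta_x(q)=\sqrt2\sum_k\frac{g_{xk}}{\omega_k}q_k,\qquad \mathcal U=\exp\Big\{\im\sum_x\theta_x(q)\rho_x\Big\}.
\]
Conjugation by $\mathcal U$ multiplies $c_{x\sigma}^*$ by $\ex^{\im\theta_x}$ and shifts $-\im\partial_k$ by $-\sqrt2\,\omega_k^{-1}\sum_xg_{xk}\rho_x$. Hence
\begin{equation}\label{LFH}
\mathcal UH\mathcal U^*=-\sum_{x,y,\sigma}t_{xy}\ex^{\im(\theta_x-\theta_y)}c_{x\sigma}^*c_{y\sigma}+\frac12\sum_{x,y}U_{{\rm eff},xy}\rho_x\rho_y+\Hp .
\end{equation}
Note that $\mathcal U$ commutes with every $S_{x\pm}$, and that it fixes $\eta\otimes\Op$ for each spin configuration $\eta$.

\subsection{The hole-particle transformation}

Put $d_x=\gamma_xc_{x\dn}^*$. The $c_{x\up}$ and $d_x$ form a family of fermionic annihilation operators. Their vacuum is the spin configuration $\Omega_\dn$ with all spins down. In $\mathfrak H_M$ there are $N=|\Lambda|/2+M$ particles of each kind. We identify $\mathfrak H_M$ with $L^2(\R^\nu;\mathcal B(\F_N))$ through
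\[
c_{x_1\up}^*\cdots c_{x_N\up}^*\,d_{y_1}^*\cdots d_{y_N}^*\Omega_\dn\longmapsto|e_X\ra\la e_Y| .
\]
Then $c_{x\up}^*c_{y\up}$ acts by $\Psi\mapsto c_x^*c_y\Psi$, and $d_x^*d_y$ acts by $\Psi\mapsto\Psi c_y^*c_x$. For an edge $\{x,y\}$ we have $c_{x\dn}^*c_{y\dn}=d_y^*d_x$, which therefore acts by $\Psi\mapsto\Psi c_x^*c_y$. From $\rho_x=n_{x\up}-d_x^*d_x$ and $S_{x+}=\gamma_xc_{x\up}^*d_x^*$ we obtain
\begin{gather}
\rho_x\Psi=[\mathsf n_x,\Psi],\qquad S_{x+}S_{y-}\Psi=\gamma_x\gamma_y\,(c_x^*c_y)\Psi(c_x^*c_y)^*,\label{ops}\\
\prod_{x\in X}(\gamma_xS_{x+})\,\Omega_\dn\longmapsto(-1)^{N(N-1)/2}|e_X\ra\la e_X|\qquad(|X|=N).\label{diag}
\end{gather}

By {\bf (C. 1)} there are $f_1,\dots,f_r\in Z$ such that $\la\xi,\Ue\xi\ra=\sum_l\la f_l,\xi\ra^2$ for $\xi\in Z$. At half-filling, the joint eigenvalues of $(\rho_x)_x$ lie in $Z$. Hence \eqref{LFH} yields the following.

\begin{Prop}\label{form}
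Assume {\bf (C. 1)}. Then $\mathcal UH_M\mathcal U^*$ is the operator \eqref{K} with $\h=\F_N$ and
\[
T(q)=-\sum_{x,y}t_{xy}\ex^{\im(\theta_x(q)-\theta_y(q))}c_x^*c_y,\qquad F_l=\sum_xf_l(x)\mathsf n_x .
\]
\end{Prop}

\section{Proof of Theorem \ref{main}}\label{S4}

\subsection{Irreducibility}

\begin{Prop}\label{irr2}
Assume {\bf (C. 1)} and {\bf (C. 2)}. The operators of Proposition \ref{form} satisfy the hypothesis of Theorem \ref{PF}.
\end{Prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto a subspace invariant under all $F_l$ and all $T(q)$, $q\in\mathcal O$. It commutes with these self-adjoint operators. Put $\Theta(q,s)=\theta(q)+\sum_ls_lf_l\in\R^\Lambda$. Conjugating $T(q)$ by $\exp\{\im\sum_ls_lF_l\}$, we find
\begin{equation}\label{char}
\sum_{x,y}t_{xy}\,\ex^{\im\la\Theta(q,s),\,\delta_x-\delta_y\ra}\,[\Pi,c_x^*c_y]=0,\qquad(q,s)\in\mathcal O\times\R^r .
\end{equation}

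We claim that distinct oriented edges $(x,y)$ and $(x',y')$ give distinct characters of $\R^{\nu+r}$ in \eqref{char}. Otherwise $\xi=(\delta_x-\delta_y)-(\delta_{x'}-\delta_{y'})\in Z\setminus\{0\}$ satisfies $\sum_z\xi_zg_{zk}=0$ for all $k$ and $\la f_l,\xi\ra=0$ for all $l$. Then
\[
\la\xi,U\xi\ra=\la\xi,V\xi\ra+\la\xi,\Ue\xi\ra=0,
\]
which contradicts {\bf (C. 2)}.

Distinct characters are linearly independent on every nonempty open set. Hence $[\Pi,c_x^*c_y]=0$ for all oriented edges, and Lemma \ref{irr} applies.
\end{proof}

\subsection{Completion of proof of Theorem \ref{main}}

By Theorem \ref{PF}, the ground state $\varphi_M$ is unique, and we may take $\Psi=\mathcal U\varphi_M$ positive definite almost everywhere. In particular, $\Psi$ has a positive inner product with every nonzero element of $\mathfrak C$. Together with \eqref{diag}, this gives (iv).

If $0<N<|\Lambda|$, then $B=c_x^*c_y$ is nonzero on $\F_N$. So $\int\Tr[\Psi B\Psi B^*]\,dq>0$, and (iii) follows from \eqref{ops}.

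For (i) we use the overlap argument of Lieb and Mattis \cite{LM}, as in \cite{M3}. By uniqueness, $\varphi_M$ has a definite total spin. We may assume $|\Lambda_e|\ge|\Lambda_o|$. Put $S=\max\{|M|,S_0\}$. Then $p=|\Lambda|/2-S$ is an integer between $0$ and $|\Lambda_o|$. Choose $p$ disjoint pairs $(x_j,y_j)\in\Lambda_e\times\Lambda_o$, and let $\Lambda'$ be the set of the other $2S$ sites. The nonzero vector
\[
\eta=\prod_{j=1}^p(S_{x_j+}-S_{y_j+})\Big(\sum_{z\in\Lambda'}S_{z+}\Big)^{S+M}\Omega_\dn
\]
consists of $p$ singlets and a symmetric state of $2S$ spins. It therefore has total spin $S$, and $S^{(z)}=M$.

If $S=S_0$, then $\Lambda'\subseteq\Lambda_e$. If $S=|M|$, the factor involving $\Lambda'$ is a multiple of a single monomial in the $S_{z+}$. In both cases \eqref{diag} shows that $\eta$ or $-\eta$ is a diagonal matrix with nonnegative entries. Hence $\la\eta\otimes\Op,\varphi_M\ra\ne0$, which proves (i).

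By (i), the multiplet of $\varphi_M$ with $|M|\le S_0$ meets every sector with $|M'|\le S_0$. This gives the first claim of (ii). If $M\ge S_0$, then $S_-\varphi_{M+1}$ is an eigenvector of $H_M$ with energy $E_{M+1}$ and spin $M+1$. It is orthogonal to $\varphi_M$, so $E_{M+1}>E_M$. Since $E_{-M}=E_M$, the proof is complete. \qed

\section{Proof of Theorem \ref{sharp}}\label{S5}

\subsection{Strategy}

The hopping \eqref{hop} splits into $n$ dimers and $n$ zero modes. For large $t$, the low-lying states consist of $m$ electron pairs placed on the zero modes. We show that the pairs first move at order $t^{-2}$, and with a \emph{positive} matrix element. This selects a $C_m$-dimensional irreducible representation of the symmetric group $\mathfrak S_n$. Schur's lemma then makes the degeneracy exact.

\subsection{The limit of large hopping}

We write $\mathfrak H_0=\F_{3m}\otimes\F_{3m}\otimes L^2(\R^{6m})$, the first two factors referring to spin up and spin down. For an operator $B$ on $\F_{3m}$, put $B_\up=B\otimes1$ and $B_\dn=1\otimes B$. The group $\mathfrak S_n$ acts on $\Lambda$ by permuting the labels $i$ and $y$ simultaneously. The induced action on electrons and phonons commutes with $H_0$ and with $S_{\rm tot}^2$.

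The matrix $O_{iy}=\frac2n-\delta_{iy}$ is orthogonal and has no zero entry. So the operators
\[
a_i=\frac{c_{(i,+)}-c_{(i,-)}}{\sqrt2},\qquad u_i=\frac{c_{(i,+)}+c_{(i,-)}}{\sqrt2},\qquad v_i=\sum_{y\in\Lambda_o}O_{iy}c_y
\]
satisfy the canonical anticommutation relations. Put
\begin{gather*}
K_1=\sum_i(1-u_i^*v_i-v_i^*u_i)\ge0,\qquad K=K_{1\up}+K_{1\dn},\\
\alpha_i=a_i^*a_i-\tfrac12,\qquad\zeta_i=u_i^*u_i-\tfrac12,\qquad\tau_i=a_i^*u_i+u_i^*a_i,\qquad r_x=c_x^*c_x-\tfrac12,\\
X_x=b_x+b_x^*,\qquad X_i^\pm=(X_{(i,+)}\pm X_{(i,-)})/\sqrt2 .
\end{gather*}
We have $\frac12\rho_x^2=r_{x\up}r_{x\dn}+\frac14$ and $r_{(i,\pm)}=\frac12(\alpha_i+\zeta_i\pm\tau_i)$. After dropping an additive constant, we therefore get
\[
H_0=tK+\Hp+W,\qquad W=\sum_{i=1}^nW_i+\sum_{y\in\Lambda_o}W_y',
\]
where
\begin{align*}
W_i&=\frac{U_0}2\big\{(\alpha_i+\zeta_i)_\up(\alpha_i+\zeta_i)_\dn+\tau_{i\up}\tau_{i\dn}\big\}+\frac{g_0}{\sqrt2}\sum_\sigma\big\{(\alpha_i+\zeta_i)_\sigma X_i^++\tau_{i\sigma}X_i^-\big\},\\
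W_y'&=U_0\,r_{y\up}r_{y\dn}+g_0(r_{y\up}+r_{y\dn})X_y .
\end{align*}

For $I\subseteq\{1,\dots,n\}$ put
\[
\chi_I=\prod_{i\in I}a_i^*\,\prod_{j=1}^n\frac{u_j^*+v_j^*}{\sqrt2}\,\Omega ,
\]
with the factors in increasing order. The vectors $\chi_I$ with $|I|=m$ form an orthonormal basis of $\ker K_1$ in $\F_{3m}$. Let $P_1$ be the projection onto this kernel, so that $P=P_1\otimes P_1$ projects onto $\ker K$. On $\ker K_1$ each dimer $(u_i,v_i)$ holds one particle, in its bonding orbital. Hence
\begin{equation}\label{zero}
P_1\zeta_iP_1=P_1\tau_iP_1=P_1r_yP_1=0\qquad(y\in\Lambda_o).
\end{equation}
On $\ran P$ we thus have
\[
H_\infty:=P(\Hp+W)P=\Hp+\sum_i\Big\{\frac{U_0}2\alpha_{i\up}\alpha_{i\dn}+\frac{g_0}{\sqrt2}(\alpha_{i\up}+\alpha_{i\dn})X_i^+\Big\}.
\]

This is a direct sum of shifted oscillators. The index $i$ contributes the energy $U_0/8-\Uc/4$ if $\alpha_{i\up}=\alpha_{i\dn}$, and $-U_0/8$ otherwise. Since $U_0<\Uc$, the first value is the smaller one. So the ground space $\mathcal G$ of $H_\infty$ has the orthonormal basis
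\[
\Phi_I=\chi_I\otimes\chi_I\otimes\xi_I,\qquad|I|=m .
\]
Here $\xi_I$ is a coherent state with real displacement, and $\la\xi_{I'},\xi_I\ra>0$ for all $I,I'$. Each $\Phi_I$ is a singlet, because every orbital in it is empty or doubly occupied. A permutation $\pi\in\mathfrak S_n$ maps $\chi_I$ to $\pm\chi_{\pi I}$, and hence maps $\Phi_I$ to $\Phi_{\pi I}$.

Let $E_\infty$ be the lowest eigenvalue of $H_\infty$, and $\Pi$ the projection onto $\mathcal G$. Define $\mathsf A$ on $\mathcal G$ by
\[
\mathsf A\Phi_I=\sum_{I':\,|I\setminus I'|=1}\Phi_{I'} .
\]
Identify $\mathcal G$ with the zero-magnetization space of $2m$ spins $\frac12$. Then $\mathsf A+m$ is the square of their total spin. So $\mathcal G=\bigoplus_{\ell=0}^m\mathcal G_\ell$, with $\mathsf A=\ell(\ell+1)-m$ on $\mathcal G_\ell$. By Schur--Weyl duality, $\mathcal G_0$ is an irreducible $\mathfrak S_n$-module. Its dimension is $\binom{2m}m-\binom{2m}{m-1}=C_m$.

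\subsection{The effective pair hopping}

Let $R$ be $K^{-1}$ on $\ran(1-P)$ and zero on $\ran P$. Let $R'$ be $(H_\infty-E_\infty)^{-1}$ on $\ran(P-\Pi)$ and zero on its orthogonal complement. Put
\[
\hat H=\Hp+W-E_\infty,\qquad A_1=-PWRWP,\qquad A_2=PWR\hat HRWP .
\]
All these operators preserve the space of vectors whose components are Schwartz functions, and this space contains $\mathcal G$.

\begin{Prop}\label{eff}
There are real numbers $e_1,e_2$ and $\kappa>0$ such that, on $\mathcal G$,
\[
\Pi A_1\Pi=e_1,\qquad\Pi(A_2-A_1R'A_1)\Pi=e_2+\kappa\mathsf A .
\]
\end{Prop}

\begin{proof}
\emph{Step 1: selection rules.} Put $Q_i=a_i^*a_i+u_i^*u_i+v_i^*v_i$. We use the following facts.
\begin{itemize}
\item $P$, $R$ and $\Hp$ commute with all $\alpha_{i\sigma}$ and all $Q_{i\sigma}$.
\item $W_i$ commutes with all $Q_{j\sigma}$, and with $\alpha_{j\sigma}$ for $j\ne i$.
\item $W_y'$ commutes with all $\alpha_{j\sigma}$.
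\item On $\ran P$ we have $Q_{i\sigma}=\alpha_{i\sigma}+\frac32$ and $\sum_i\alpha_{i\sigma}=0$.
\end{itemize}
Consider a product of the operators $R,\Hp,W_i,W'_y$, compressed to $\ran P$. If it changes the value of some $\alpha_{i\sigma}$, it also changes $\alpha_{j\sigma}$ for some $j\ne i$, and it changes $Q_{i\sigma}$. So it must contain $W_i$, $W_j$ and some $W_y'$.

It follows that $A_1$ commutes with all $\alpha_{i\sigma}$. So does $R'$. Hence $\Pi A_1\Pi$ and $\Pi A_1R'A_1\Pi$ are diagonal in the basis $\{\Phi_I\}$. They are scalar, because $\mathfrak S_n$ permutes this basis transitively. For the same reason the diagonal entries of $\Pi A_2\Pi$ are all equal.

An off-diagonal entry $\la\Phi_{I'},A_2\Phi_I\ra$ can only come from $PWRWRWP$. It vanishes unless $I\setminus I'=\{i\}$ and $I'\setminus I=\{j\}$ for some $i,j$, and then the three factors are $W_i$, $W_j$ and $W_y'$ in some order. By symmetry, the entry is the same number $\kappa$ for all such pairs $I,I'$.

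\emph{Step 2: the sign of $\kappa$.} The single factor $W_i$ must change both $\alpha_{i\up}$ and $\alpha_{i\dn}$. So only its term $\frac{U_0}2\tau_{i\up}\tau_{i\dn}$ contributes, and likewise for $W_j$. The single factor $W_y'$ must change both $Q_{i\up}$ and $Q_{i\dn}$. So only $U_0r_{y\up}r_{y\dn}$ contributes. Thus
\[
\kappa=\frac{U_0^3}4\la\xi_{I'},\xi_I\ra\sum_{y\in\Lambda_o}\sum_{(B_1,B_2,B_3)}\big\la\chi_{I'}\otimes\chi_{I'},(B_1\otimes B_1)R(B_2\otimes B_2)R(B_3\otimes B_3)\chi_I\otimes\chi_I\big\ra,
\]
where $(B_1,B_2,B_3)$ runs over the six orderings of $\tau_i,\tau_j,r_y$.

By \eqref{zero}, the vectors $B_3\chi_I$ and $B_1\chi_{I'}$ are orthogonal to $\ker K_1$. We may therefore replace each $R$ by $\int_0^\infty\ex^{-sK_1}\otimes\ex^{-sK_1}\,ds$. The inner product in the sum becomes
\begin{equation}\label{square}
\int_0^\infty\!\!\int_0^\infty\big\la B_1\chi_{I'},\ex^{-sK_1}B_2\,\ex^{-s'K_1}B_3\chi_I\big\ra^2\,ds\,ds' .
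\end{equation}
All vectors and matrices here are real, so \eqref{square} is nonnegative.

Take $(B_1,B_2,B_3)=(\tau_j,r_y,\tau_i)$ and put $\chi=\chi_{I\cap I'}$. Then $\tau_i\chi_I=\pm u_i^*\chi$ and $\tau_j\chi_{I'}=\pm u_j^*\chi$. Since $c_y=\sum_kO_{ky}v_k$, we have
\[
\la u_j^*\chi,r_yu_i^*\chi\ra=O_{jy}O_{iy}\la\chi,u_jv_j^*\,v_iu_i^*\chi\ra=\tfrac14O_{jy}O_{iy}\ne0 .
\]
So for this ordering the continuous integrand in \eqref{square} is positive at $s=s'=0$. Since $U_0>0$, we conclude that $\kappa>0$.
\end{proof}

\subsection{Completion of proof of Theorem \ref{sharp} (i)}

Fix $\ell$, and put
\[
e^{(\ell)}=e_2+\kappa\{\ell(\ell+1)-m\},\qquad\lambda_\ell(t)=E_\infty+e_1t^{-1}+e^{(\ell)}t^{-2}.
\]
For $\phi\in\mathcal G_\ell$ define successively
\begin{align*}
\psi_1&=-RW\phi-R'A_1\phi, & f&=(A_2-A_1R'A_1)\phi-e_1P\psi_1-e^{(\ell)}\phi,\\
\psi_2&=-R\hat H\psi_1-R'f, & \psi_3&=-R(\hat H\psi_2-e_1\psi_1).
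\end{align*}
Proposition \ref{eff} gives $\Pi A_1\phi=e_1\phi$ and $\Pi f=0$. Also $-P\hat HR\hat H\psi_1=(A_2-A_1R'A_1)\phi$. Using these facts and $KR=1-P$, we obtain
\begin{gather*}
K\phi=0,\qquad K\psi_1+\hat H\phi=0,\qquad K\psi_2+\hat H\psi_1=e_1\phi,\\
K\psi_3+\hat H\psi_2=e_1\psi_1+e^{(\ell)}\phi .
\end{gather*}
Hence $\psi(t)=\phi+t^{-1}\psi_1+t^{-2}\psi_2+t^{-3}\psi_3$ satisfies
\[
\|(H_0-\lambda_\ell(t))\psi(t)\|\le Ct^{-3}\|\phi\|\qquad(t\ge1).
\]

Let $\Pi_\ell(t)$ be the spectral projection of $H_0$ for the interval $|\lambda-\lambda_\ell(t)|\le t^{-5/2}$. The last estimate shows that $\Pi_\ell(t)\phi\to\phi$ as $t\to\infty$. So $\Pi_\ell(t)$ is injective on $\mathcal G_\ell$ for large $t$. Since $\kappa>0$, the $m+1$ intervals are disjoint for large $t$, and the one with $\ell=0$ is the lowest.

By Lemma \ref{limit}, there is $\delta>0$ such that $H_0$ has exactly $\dim\mathcal G$ eigenvalues below $E_\infty+\delta$ for large $t$, counted with multiplicity. Counting dimensions, we see that all of them lie in our intervals, and that $\Pi_0(t)$ maps $\mathcal G_0$ bijectively onto $\ran\Pi_0(t)$.

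This bijection intertwines the actions of $\mathfrak S_n$ and of $S_{\rm tot}^2$. So $\ran\Pi_0(t)$ is an irreducible $\mathfrak S_n$-module of dimension $C_m$, and it consists of singlets. By Schur's lemma, $H_0$ is a scalar on it. It is therefore the ground space of $H_0$. \qed

\subsection{Proof of Theorem \ref{sharp} (ii)}

Fix a value of $t$ for which the preceding proof applies. The negative entries of \eqref{hop} are $t_{(i,\pm),i}=-\beta$, where $\beta=t(1-2/n)/\sqrt2$. Delete these edges. For each $i$, add vertices $w_i$ and $z_i$, and add edges with the amplitudes
\[
t_{(i,\pm),w_i}=t_{z_i,i}=\sqrt{s\beta},\qquad t_{w_i,z_i}=s>0 .
\]
The new graph is connected and bipartite. It has $5n=10m$ vertices and positive hopping, and $\mathfrak S_n$ still acts on it.

With respect to the old and the new vertices, the hopping matrix has the block form
\[
\mathbf t_s=\begin{pmatrix}\mathbf t_+&\sqrt s\,B\\\sqrt s\,B^T&sD\end{pmatrix}.
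\]
Here $\mathbf t_+$ is \eqref{hop} with its negative entries replaced by zero, and $D$ exchanges $w_i$ with $z_i$. The Schur complement $\mathbf t_+-BDB^T$ is exactly the matrix \eqref{hop}. Put
\[
Y=\begin{pmatrix}0&BD\\-DB^T&0\end{pmatrix}.
\]
Expanding in commutators and using $D^2=1$, we find
\[
\ex^{-Y/\sqrt s}\,\mathbf t_s\,\ex^{Y/\sqrt s}=(\mathbf t_+-BDB^T)\oplus\Big(sD+\tfrac12(B^TBD+DB^TB)\Big)+O(s^{-1/2}).
\]

The second quantization of $\ex^{Y/\sqrt s}$, taken for both spins, is unitary and tends to $1$. It commutes with $\mathfrak S_n$ and with the spin operators. After conjugation by it, and up to an additive constant, the Hamiltonian of the new graph has the form treated in Lemma \ref{limit}, with
\[
K=\sum_{i,\sigma}(1-c_{w_i\sigma}^*c_{z_i\sigma}-c_{z_i\sigma}^*c_{w_i\sigma}).
\]
On $\ker K$ the new sites are in one fixed singlet state, with $2n$ electrons and $\la\rho_x\ra=0$ at each new site. So the limiting operator is the sum of the operator $H_0$ of part (i), the free energy operator $\sum\omega_0b_x^*b_x$ of the new phonons, and a constant. Its ground space is an irreducible $\mathfrak S_n$-module of $C_m$ singlets.

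By Lemma \ref{limit}, for large $s$ the $C_m$ lowest eigenvalues are separated from the others, and their spectral projection converges to the projection onto this module. The intertwining argument at the end of part (i) now finishes the proof. \qed

\section{Proofs of Corollary \ref{class} and Theorem \ref{cross}}\label{S6}

\subsection{The attractive case}

The next statement is due to Freericks and Lieb \cite{FL}. We deduce it from Theorem \ref{PF}, because we also need the overlap.

\begin{Prop}\label{attr}
Consider the on-site model with real hopping, $|\Lambda|=2N$ and $U_0\le0$. The ground state of $H_0$ is unique and is not orthogonal to $\sum_{|X|=N}e_X\otimes e_X\otimes\Op$. In particular, it is a singlet.
\end{Prop}

\begin{proof}
Identify $e_X\otimes e_Y$ with $|e_X\ra\la e_Y|$, and represent $b_x+b_x^*$ as $\sqrt2\,q_x$. Since $\rho_x^2=1-(n_{x\up}-n_{x\dn})^2$, the operator $H_0$ has the form \eqref{K} up to a constant, with
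\[
T(q)=-\sum_{x,y}t_{xy}c_x^*c_y+\sqrt2\,g_0\sum_xq_x(\mathsf n_x-\tfrac12),\qquad F_x=|U_0|^{1/2}\mathsf n_x .
\]
A subspace invariant under $T(q)$ for all $q$ in a ball is invariant under each $\mathsf n_x$. It is then invariant under $\mathsf n_x(1-\mathsf n_y)T(q)\mathsf n_y(1-\mathsf n_x)=-t_{xy}c_x^*c_y$ for $x\neq y$. So Lemma \ref{irr} and Theorem \ref{PF} apply. The vector in the statement corresponds to $\Op(q)\one\in\mathfrak C$, and it is a singlet.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Corollary \ref{class}]
For $U_0\ge\Uc$, both properties hold by Theorem \ref{main}. For $U_0\le0$, Proposition \ref{attr} gives a unique singlet, so the spin formula fails whenever $S_0>0$. For $0<U_0<\Uc$, both properties fail on the graph of Theorem \ref{sharp} (i), where $S_0=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
The ground state is unique at $U_0=0$ and at $U_0=\Uc$. Suppose that it is also unique in between. Then its projection is norm continuous in $U_0\in[0,\Uc]$. Hence the eigenvalue of any fixed symmetry operator with finite spectrum on the ground state is independent of $U_0$.

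In case (a), the spin is $0$ at $U_0=0$ and $S_0>0$ at $U_0=\Uc$. This is a contradiction.

In case (b), let $\hat\pi$ be the unitary that permutes the electron and phonon operators according to $\pi$. It fixes the vector in Proposition \ref{attr}, so its eigenvalue at $U_0=0$ is $1$. It multiplies the N\'eel vector
\[
\prod_{x\in\Lambda_e}c_{x\up}^*\prod_{y\in\Lambda_o}c_{y\dn}^*\,\Omega\otimes\Op
\]
by $\operatorname{sgn}\pi=-1$. By Theorem \ref{main} (iv), its eigenvalue at $U_0=\Uc$ is $-1$. This is again a contradiction.
\end{proof}

\begin{rem}\label{mu}
The same argument shows that Theorem \ref{main} fails for the operator $H'$ of Remark \ref{relation} if $\mu_x$ may vary. Take the star with four vertices, $g$ diagonal with $V=\operatorname{diag}(v,v,0,0)$, and $U=1+V$. Then $\Ue=1$ for all $v\ge0$. Without hopping, $H'$ is equivalent to $\sum_x(\frac12\rho_x^2-V_{xx}\rho_x)+\Hp$ plus a constant. For $v=2$ its ground state is the unique singlet with $\rho=(1,1,-1,-1)$, and it remains a unique singlet for small nonzero hopping. For the same hopping and $v=0$, the spin is $S_0=1$. So the ground state with $S^{(z)}=0$ is degenerate for some $v\in(0,2)$. $\diamondsuit$
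\end{rem}

\appendix
\section{Convergence of the low-lying spectrum}\label{App}

Let $\mathfrak E$ be a finite-dimensional Hilbert space. Let $K\ge0$ act on $\mathfrak E$, and let $P\ne0$ be the projection onto its kernel. Let $W_s=W_s^{(0)}+\sum_kW_s^{(k)}(b_k+b_k^*)$, where the coefficients are self-adjoint on $\mathfrak E$ and converge, as $s\to\infty$, to those of an operator $W$. On $\mathfrak E\otimes L^2(\R^\nu)$ put $L_s=sK+\Hp+W_s$, and on $\ran P$ put $L_\infty=P(\Hp+W)P$. Denote the eigenvalues by $\varepsilon_1(s)\le\varepsilon_2(s)\le\cdots$, counted with multiplicity.

\begin{lemm}\label{limit}
For each $j$, we have $\varepsilon_j(s)\to\varepsilon_j(\infty)$. If $\varepsilon_j(\infty)<\varepsilon_{j+1}(\infty)$, then the projection onto the first $j$ eigenvectors of $L_s$ converges in norm to that of $L_\infty$.
\end{lemm}

\begin{proof}
The min-max principle, with trial vectors in $\ran P$, gives $\limsup_s\varepsilon_i(s)\le\varepsilon_i(\infty)$ for all $i$. For large $s$ we have $\pm W_s\le\frac12\Hp+C$. Hence orthonormal eigenvectors $\psi_1(s),\dots,\psi_j(s)$ for the first $j$ eigenvalues satisfy
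\[
\la\psi_i(s),\Hp\psi_i(s)\ra=O(1),\qquad\la\psi_i(s),K\psi_i(s)\ra=O(s^{-1}).
\]
Since $\Hp$ has compact resolvent, every sequence $s\to\infty$ has a subsequence along which the $\varepsilon_i(s)$ converge and the $\psi_i(s)$ converge in norm. The limit vectors are orthonormal and lie in $\ran P$.

Test the eigenvalue equation against Schwartz vectors in $\ran P$. The term $sK$ drops out, so the limit vectors are eigenvectors of $L_\infty$ with eigenvalues $\lim\varepsilon_i(s)\le\varepsilon_i(\infty)$. By orthonormality these inequalities are equalities. Both assertions follow.
\end{proof}

\end{document}
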